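\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\GL{\mathbf{GL}}
\def\SL{\mathbf{SL}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\lra{\longrightarrow}
\def\ext{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\BAR}{Bar}

\begin{document}
\title{Denominators of the smoothed \\ Eisenstein cocycle on $\GL_n$}
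\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charollois and Dasgupta proved that Sczech's Eisenstein cocycle on $\GL_n$ becomes $\Z[1/\ell]$-valued after smoothing at a prime $\ell$. We study what happens at $\ell$ itself. We find the exact denominator of the smoothed cocycle in every polynomial degree and at every level, prime or not. We then ask how far the denominator can be lowered by adding a coboundary. In degree zero, among cocycles valued in step functions, the least possible denominator is the $\ell$-part of $(n+1)!$ when $n<\ell(\ell-1)$. For fixed $\ell$ it grows exponentially with $n$. The lower bounds rest on a vanishing theorem for the cohomology of $\GL_m(\Z_{(\ell)})$ with coefficients in exterior powers.
\end{abstract}

\tableofcontents

\section*{Introduction}

Consider a totally real field $F$ of degree $n\ge 2$, and the partial zeta function $\zeta_\ff(\fa,s)$ of a narrow ray class of $F$. Its values at nonpositive integers are rational, by Siegel and Klingen. If $\fc\nmid\ff$ is an ideal of prime norm $\ell$, then the corresponding values of
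\[ \zeta_{\ff,\fc}(\fa,s)=\zeta_\ff(\fa\fc,s)-\ell^{1-s}\zeta_\ff(\fa,s) \]
lie in $\Z[1/\ell]$, by Cassou-Nogu\`es \cite{CN} and Deligne--Ribet \cite{DR}.

Both facts come from statements about $\GL_n$ in which no field appears. Sczech \cite{Sc} obtained all of these zeta values from one rational $(n-1)$-cocycle on $\GL_n(\Q)$. Charollois and Dasgupta \cite{CD} smoothed it to a cocycle $\Psi_\ell(A,P,Q,v)$ on the group $\Gamma_\ell=\Gamma_0(\ell\Z_{(\ell)})$. Here $A\in\Gamma_\ell^n$, $P$ is a polynomial, $v\in\Q^n$, and $Q$ is an auxiliary irrational vector.\footnote{In \cite{CD}, $Q$ may be an $m$-tuple of vectors. The value of $\Psi_\ell$ is then the average of $m$ values of the kind considered here, which accounts for the factor $1/m$ there.} Their main result \cite[Theorem 4]{CD} says that $\Psi_\ell(A,P,Q,v)\in\Z[1/\ell]$ when $P\in\Z[1/\ell][X_1,\dots,X_n]$ is homogeneous and takes values in $\Z[1/\ell]$ on $v+\frac1\ell\Z\oplus\Z^{n-1}$.

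Integrality away from the smoothing level has since been obtained by Shintani's method \cite{CDG,DS} and by topological methods \cite{BKL,BCG}. Less is known at the primes dividing the level. For $P=1$, the argument of \cite[\S6.1]{Da} and \cite[\S2.6]{CD} bounds the denominator by $\ell^{\lfloor n/(\ell-1)\rfloor}$. Morain \cite{Mo} recently treated the corresponding Dedekind sums at any level $N$, and obtained the bound $d_N(n)$, where
\[ d_N(j)=\prod_{p\mid N}p^{\lfloor j/(p-1)\rfloor}. \]
Bounds of this shape go back to Zagier \cite{Za}.

\bigskip

Our first result settles the question for the values of the cocycle. The cocycle $\Psi_N$ of level $N$ is defined in Section~\ref{s:def}.

\begin{ithm}\label{t:values}
Let $N\ge2$ and $k\ge0$. If $P\in\Q[X_1,\dots,X_n]$ has degree at most $k$ and $P(v+\frac1N\Z\oplus\Z^{n-1})\subset\Z$, then
\[ d_N(n+k)\cdot\Psi_N(A,P,Q,v)\in\Z \]
for all $A$ and $Q$. No proper divisor of $d_N(n+k)$ has this property, even if $P$ is required to be homogeneous of degree $k$.
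\end{ithm}

Taking $N=\ell$ and inverting $\ell$ gives back \cite[Theorem 4]{CD}.

\bigskip

Applications of $\Psi_\ell$ use only its cohomology class. It is therefore natural to ask whether another representative has a smaller denominator, or none at all. Most of this paper concerns that question. We take $P=1$, which is the specialization that defines the $p$-adic measures of \cite[\S4]{CD}. Then $\Psi_\ell(A,1,Q,v)$ is the value at $v-\epsilon Q$, for small $\epsilon>0$, of a step function on the torus $\R^n/\Z^n$. We require the same regularity of all cochains. Thus we work in the $\Gamma_\ell$-module $\cM$ of distributions given by $\Z$-valued step functions (Section~\ref{s:chains}). The least positive integer that multiplies the class of $\Psi_\ell$ into the image of
\[ H^{n-1}(\Gamma_\ell,\cM)\lra H^{n-1}(\Gamma_\ell,\cM\otimes\Q) \]
is a power of $\ell$. We call it the \emph{denominator of the class}, and denote it $\ell^{\delta_\ell(n)}$.

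\begin{ithm}\label{t:exact}
If $n<\ell(\ell-1)$, then the denominator of the class is the $\ell$-part of $(n+1)!$. That is,
\[ \delta_\ell(n)=\left\lfloor\frac{n+1}{\ell}\right\rfloor. \]
\end{ithm}

For a given $n$, this covers every prime $\ell\ge\sqrt n+1$. For the smaller primes we have the following bounds.

\begin{ithm}\label{t:growth}
If $\ell$ is odd and $\ell\le n$, then
\[ \left\lfloor\frac{n}{\ell}\right\rfloor\le\delta_\ell(n)\le\left\lfloor\frac{n-1}{\ell-1}\right\rfloor. \]
For $\ell=2$ we have $\lfloor (n+1)/3\rfloor\le\delta_2(n)\le n$.
\end{ithm}

In particular, the class has a $\Z$-valued representative if and only if $\ell>n+1$. The explicit cocycle is not always the best representative: its denominator can be lowered whenever $\ell$ is odd and $n$ is a proper multiple of $\ell-1$. Nevertheless, for fixed $\ell$ the denominator of every representative is exponentially large in $n$.

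This growth cannot be seen on the zeta values. By \cite{DR}, $\zeta_\ff(\fa,0)$ becomes integral after multiplication by the number of roots of unity in the narrow ray class field. That field is unramified at $\fc$, so it contains $\mu_{\ell^a}$ only if $\ell^{a-1}(\ell-1)\le n$. Hence $\zeta_{\ff,\fc}(\fa,0)$ has denominator at most $2n$.

We have not found an exact formula for $\delta_\ell(n)$ valid for all $n$, and we do not know whether $\delta_\ell(n)/n$ has a limit.

\bigskip

We now describe the proofs. Theorem~\ref{t:values} is elementary. It combines the expansion in roots of unity used by Cassou-Nogu\`es with the formula for the different of a cyclotomic field. For the other two theorems, we first show that $\ell^{\delta_\ell(n)}$ is the order of the equivariant class of the zero-cycle
\[ \Theta=\sum_{d\in D}[d]-\ell[0], \]
where $D$ is the subgroup of order $\ell$ of the torus preserved by $\Gamma_\ell$. The idea of producing Eisenstein classes from such zero-cycles is taken from \cite{BKL,BCG,SV}. Upper bounds on the order come from the multiplication maps of the torus, as in Sullivan's work on the Euler class \cite{Su}. For the lower bounds we restrict $\Theta$ to a diagram of coordinate subtori and their pointwise stabilizers. The order can be computed on the subtori, and a vanishing theorem shows that nothing is lost on passing to the whole torus. We prove that theorem with the $E_\infty$-algebra method of Galatius, Kupers and Randal-Williams \cite{GKRW}, using results of Charney, Betley, van der Kallen, and Bernard--Miller--Sroka.

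Section~\ref{s:level} proves Theorem~\ref{t:values}. Section~\ref{s:class} relates the class to $\Theta$. Sections~\ref{s:upper} and~\ref{s:lower} give the upper and lower bounds, and Section~\ref{s:vanish} proves the vanishing theorem.

\section{The smoothed cocycle of level $N$}\label{s:level}

\subsection{Definition}\label{s:def}

Fix $n,N\ge2$. Let $\Z_{(N)}$ be the ring of rational numbers with denominator prime to $N$. Let $\Gamma_N\subset\GL_n(\Z_{(N)})$ be the group of matrices whose first column is congruent to $(*,0,\dots,0)^t$ modulo $N$. In this section
\[ L=\Z^n,\qquad L'=\tfrac1N\Z\oplus\Z^{n-1},\qquad \chi(x)=Nx_1\bmod N\quad(x\in L'). \]
Let $v\in\Q^n$, and let $Q\in\R^n$ lie on no rational hyperplane through the origin.

Given $A=(A_1,\dots,A_n)\in\Gamma_N^n$, choose positive integers $c_i$ prime to $N$ such that $u_i=c_iA_ie_1/N$ lies in $L'$. Each $\chi(u_i)$ is a unit modulo $N$. Let $u$ be the matrix with columns $u_i$. If $\det u=0$, put $\Psi_N(A,P,Q,v)=0$. Otherwise let $W$ be the finite set of $w\in v+L'$ such that $w-\epsilon Q\in\sum_i[0,1]u_i$ for all small $\epsilon>0$, and put
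\begin{equation}\label{e:G}
G(z)=-\sum_{\zeta^N=1,\ \zeta\ne1}\ \frac{\sum_{w\in W}\zeta^{\chi(w-v)}e^{\langle w,z\rangle}}{\prod_{i=1}^n\bigl(1-\zeta^{\chi(u_i)}e^{\langle u_i,z\rangle}\bigr)}.
\end{equation}
This function is holomorphic at $z=0$. Define
\[ \Psi_N(A,P,Q,v)=\sgn(\det u)\cdot\bigl(P(\partial_z)G\bigr)(0). \]

Let $C$ be the set of $w$ with $w-\epsilon Q\in\sum_i\R_{>0}u_i$ for all small $\epsilon>0$. Where all $\langle u_i,z\rangle$ have negative real part, we have
\begin{equation}\label{e:cone}
G(z)=\sum_{w\in(v+L')\cap C}e^{\langle w,z\rangle}-N\sum_{w\in(v+L)\cap C}e^{\langle w,z\rangle}.
\end{equation}
So $G$ is the smoothed generating series of a perturbed cone, as in \cite{CDG}, and is independent of the $c_i$. The cocycle relation for $\Psi_N$ follows from the relation between such cones in \cite[Theorem 1.1]{CDG}.

\begin{lemma}
For $N=\ell$ prime, $\Psi_N$ is the cocycle $\Psi_\ell$ of \cite[\S2.3]{CD}.
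\end{lemma}

\begin{proof}
For a tuple $e$ of nonnegative integers, put $\mathbf B_e(x,Q)=\lim_{\epsilon\to0^+}\prod_ib_{e_i}(\{x_i-\epsilon Q_i\})$, where the $b_j$ are the Bernoulli polynomials. When all $e_i\ge1$, this is the function of \cite[\S1.3]{CD}. If a lattice $M$ contains the columns $s_i$ of a positive multiple $s$ of $u$, then summing geometric series gives
\[ \sum_{w\in(v+M)\cap C}e^{\langle w,z\rangle}=(-1)^n\sum_e\frac{\prod_i\langle s_i,z\rangle^{e_i-1}}{e!}\sum_{x\in M/s\Z^n}\mathbf B_e\bigl(s^{-1}(x+v),s^{-1}Q\bigr). \]
Apply this to $(M,s)=(L',u)$ and $(L,\ell u)$ in (\ref{e:cone}). The terms with some $e_i=0$ cancel, because $G$ is holomorphic at $0$. We find
\[ G(z)=(-1)^n\sum_{r}\frac{\prod_i\langle u_i,z\rangle^{r_i}}{(r+\mathbf 1)!}\,\mathbf D_\ell(\ell u,r+\mathbf 1,Q,v), \]
where $\mathbf D_\ell$ is the smoothed Dedekind sum of \cite[\S\S2.2--2.3]{CD}. In the notation of that paper, the value at $0$ of $P(\partial_z)\prod_i\langle u_i,z\rangle^{r_i}$ is $P_r(u)=\ell^{-\underline r}P_r(\ell u)$. The resulting formula is the definition of $\Psi_\ell$.
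\end{proof}

\subsection{Sums over roots of unity}

\begin{lemma}\label{l:cyc}
Let $j\ge0$. For $x\in\Z$ and integers $a_1,\dots,a_j$ prime to $N$, we have
\[ \sum_{\zeta^N=1,\ \zeta\ne1}\frac{\zeta^x}{(1-\zeta^{a_1})\cdots(1-\zeta^{a_j})}\in\frac1{d_N(j)}\Z. \]
The sums $S_j(x)$ with $a_1=\dots=a_j=1$ generate this group.
\end{lemma}

\begin{proof}
If $ab\equiv1\pmod N$ and $b>0$, then $(1-\zeta)/(1-\zeta^a)=\sum_{i=0}^{b-1}\zeta^{ai}$ for every $\zeta$ in the sum. So it suffices to prove the second assertion. Since $S_j(x)-S_j(x+1)=S_{j-1}(x)$ and $S_0(1)=-1$, the group generated by the $S_j(x)$ contains $\Z$. Now
\[ S_j(x)=\sum_{M\mid N,\ M>1}\Tr_{\Q(\zeta_M)/\Q}\bigl(\zeta_M^x(1-\zeta_M)^{-j}\bigr). \]
Fix a prime $p$. The terms in which $M$ is not a power of $p$ are $p$-integral, which settles the case $p\nmid N$. For $M=p^a$, the different of $\Q(\zeta_M)$ is generated by $p^a(1-\zeta_M)^{-p^{a-1}}$. As $x$ varies, the term indexed by $M$ therefore generates
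\[ \Tr\bigl((1-\zeta_M)^{-j}\Z[\zeta_M]\bigr)=p^{-h_a}\Z,\qquad h_a=\left\lceil\frac{j+p^{a-1}}{p^{a-1}(p-1)}\right\rceil-a. \]
We have $h_1=\lfloor j/(p-1)\rfloor$, and $h_a<h_1$ for $a>1$. Hence $\min_x\ord_pS_j(x)=-h_1$ when $p\mid N$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:values}}

Write $a_i=\chi(u_i)$ and $(\Delta_iP)(w)=P(w+u_i)-P(w)$. Insert the expansion
\[ \frac1{1-\eta e^Z}=\sum_{r\ge0}\frac{\eta^r}{(1-\eta)^{r+1}}(e^Z-1)^r\qquad(\eta\neq1) \]
into each factor of (\ref{e:G}). Up to the sign $-\sgn(\det u)$, the value $\Psi_N(A,P,Q,v)$ is then
\begin{equation}\label{e:diff}
\sum_{w\in W}\ \sum_{r_1+\dots+r_n\le k}(\Delta_1^{r_1}\cdots\Delta_n^{r_n}P)(w)\sum_{\zeta^N=1,\ \zeta\ne1}\frac{\zeta^{\chi(w-v)+\sum a_ir_i}}{\prod_i(1-\zeta^{a_i})^{r_i+1}}.
\end{equation}
The differences of $P$ are integers, and each denominator has at most $n+k$ factors. The first assertion follows from Lemma~\ref{l:cyc}.

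For the second, take $u_1=e_1/N$ and $u_i=u_1+e_i$ for $i\ge2$. These vectors come from elementary matrices in $\Gamma_N$, form a basis of $L'$, and have $a_i=1$. Let $y_1,\dots,y_n$ be the coordinates in this basis, and choose $Q$ with all $y_i(Q)>0$. Put $M=k!\,d_N(n+k)$. Let $w$ be the point with coordinates $(1,1/M,1,\dots,1)$, and let $v=w-xu_1$ with $x\in\Z$. Then $W=\{w\}$. Consider
\[ P_0=\frac1{k!}\prod_{i=1}^k(y_1-i),\qquad P=\frac1{k!}\prod_{i=1}^k(y_1-iMy_2). \]
For $P_0$, only $r=(k,0,\dots,0)$ contributes to (\ref{e:diff}), and the value is $S_{n+k}(x+k)$. On $v+L'$ we have $y_1\in\Z$ and $My_2\in1+M\Z$. Hence $P_0$ takes values in $\Z$ there, and $P-P_0$ takes values in $d_N(n+k)\Z$. By the first assertion,
\[ \Psi_N(A,P,Q,v)\equiv\pm S_{n+k}(x+k)\pmod\Z. \]
As $P$ is homogeneous of degree $k$, Lemma~\ref{l:cyc} finishes the proof. \qed

\section{The cohomology class}\label{s:class}

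From now on $N=\ell$ is prime and $P=1$. We write
\[ R=\Z_{(\ell)},\qquad\Lambda=R^n,\qquad\Lambda'=\tfrac1\ell R\oplus R^{n-1},\qquad D=\Lambda'/\Lambda. \]
Then $\Gamma=\Gamma_\ell$ is the stabilizer in $\GL_n(\Q)$ of the pair $(\Lambda,\Lambda')$, and $\chi$ identifies $D$ with $\Z/\ell\Z$. We often use the fact that a central element of a group acts trivially on its homology and cohomology.

\subsection{Polyhedral chains}\label{s:chains}

Let $C_j$ be the group of rational polyhedral $j$-chains in $\R^n$. It is generated by the oriented $j$-dimensional polytopes with rational vertices, subject to subdivision and to a change of sign under reversal of orientation. These groups are torsion-free, and $C_\bullet$ is a resolution of $\Z$. Cutting along a half-open fundamental parallelepiped shows that $C_j$ is flat over $\Z[L]$ for each lattice $L\subset\Q^n$. So the coinvariants $(C_\bullet)_L$, which are the chains on $\R^n/L$, have homology $\ext^\bullet L$.

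Now let $L$ range over the lattices with $RL=\Lambda$. Each torus $\R^n/L$ contains a canonical copy $L'/L$ of $D$, where $L'=\Lambda'\cap\frac1\ell L$. Using the surjective pushforward maps, define complexes of $\Gamma$-modules
\[ \cM_\bullet=\varprojlim_L\,(C_\bullet)_L,\qquad \cC=R\otimes\varinjlim_L\,(C_\bullet)_L=R\otimes(C_\bullet)_\Lambda. \]
The complex $\cC$ computes the homology of the group $\Lambda$, and $H_j(\cC)=\ext_R^j\Lambda$. In hypercohomology, chains of dimension $j$ are placed in degree $-j$.

Put $\cM=\cM_n$. An element of $\cM$ is a family of $\Z$-valued rational polyhedral step functions $f_L$ on the tori $\R^n/L$, taken up to null sets, that satisfies the distribution relation $f_L(v)=\sum_{w\mapsto v}f_{L_1}(w)$ for $L_1\subset L$. The action is
\[ (\gamma f)_L(v)=\sgn(\det\gamma)f_{\gamma^{-1}L}(\gamma^{-1}v). \]
Unlike \cite{CD}, we do not require scalar matrices to act trivially.

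\subsection{The zero-cycle $\Theta$}

The ring $\Z[D]$ acts on $(C_\bullet)_L$ by translation. The element $\Theta=\sum_{d\in D}[d]-\ell[0]$ lies in its augmentation ideal $I$. We also regard $\Theta$ as a $\Gamma$-invariant zero-cycle.

For $u_1,\dots,u_j\in L'-L$, let $\Pi(u_1,\dots,u_j)$ be the image of the oriented cube $[0,1]^j$ under the map $e_i\mapsto u_i$. It is zero when the $u_i$ are dependent. Since $1-[u_i]$ acts invertibly on $I\otimes\Q$, we may define
\[ \psi_j(u_1,\dots,u_j)=\Bigl(\prod_{i=1}^j(1-[u_i])^{-1}\Theta\Bigr)\cdot\Pi(u_1,\dots,u_j)\in(C_j)_L\otimes\Q. \]
Replacing $u_i$ by $cu_i$, with $c>0$ prime to $\ell$, multiplies both $\Pi$ and $1-[u_i]$ by $1+[u_i]+\dots+[u_i]^{c-1}$, and so leaves $\psi_j$ unchanged. Thus $\psi_j$ is defined for all $u_i\in\Lambda'-\Lambda$, compatibly in $L$.

By Fourier inversion, the coefficient of $[d]$ in $\prod(1-[u_i])^{-1}\Theta$ is
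\begin{equation}\label{e:coef}
-\sum_{\zeta^\ell=1,\ \zeta\ne1}\frac{\zeta^{-\chi(d)}}{\prod_i(1-\zeta^{\chi(u_i)})}.
\end{equation}
Lemma~\ref{l:cyc} therefore gives
\begin{equation}\label{e:psiden}
\ell^{\lfloor j/(\ell-1)\rfloor}\psi_j(u_1,\dots,u_j)\in\cM_j.
\end{equation}
Setting $u_i=A_ie_1/\ell$ makes $\psi_j$ a homogeneous $(j-1)$-cochain on $\Gamma$. Comparing (\ref{e:coef}) for $d=v-w$ with (\ref{e:G}) at $z=0$, we find
\[ \Psi_\ell(A,1,Q,v)=\lim_{\epsilon\to0^+}\psi_n(A)_{\Z^n}(v-\epsilon Q). \]
The formula for the boundary of a cube gives
\begin{equation}\label{e:bdry}
\partial\psi_j(u_1,\dots,u_j)=\sum_{i=1}^j(-1)^i\psi_{j-1}(u_1,\dots,\widehat{u_i},\dots,u_j),\qquad\psi_0=\Theta.
\end{equation}
For $j=n+1$ this says that $\psi_n$ is a cocycle.

\begin{definition}
The \emph{class of $\Psi_\ell$} is $[\psi_n]\in H^{n-1}(\Gamma,\cM\otimes\Q)$. Its denominator $\ell^{\delta_\ell(n)}$ is the order of its image in $H^{n-1}(\Gamma,\cM\otimes\Q/\Z)$.
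\end{definition}

By (\ref{e:psiden}) we have
\begin{equation}\label{e:trivial}
\delta_\ell(n)\le\lfloor n/(\ell-1)\rfloor.
\end{equation}

\subsection{The denominator as the order of $\Theta$}

\begin{proposition}\label{p:order}
The class of $\Theta$ in $H^0(\Gamma,\cC)$ has order $\ell^{\delta_\ell(n)}$.
\end{proposition}

The proof uses the following lemma.

\begin{lemma}\label{l:induced}
Let $0<j<n$. Suppose that a $\Gamma$-module $X$ is a direct sum $\bigoplus_WX_W$ over the $j$-dimensional subspaces $W\subset\Q^n$, with $\gamma X_W=X_{\gamma W}$. Then $H^i(\Gamma,X)=0$ for $i<j(n-j)$.
\end{lemma}

\begin{proof}
First let $G\subset\Gamma$ be a torsion-free arithmetic subgroup of $\SL_n(\Q)$. By Borel--Serre \cite[\S11.4]{BS}, $G$ has cohomological dimension $\nu=\binom n2$, and
\[ H^i(G,X)\cong H_{\nu-i}(G,\St(\Q^n)\otimes X), \]
where $\St$ is the Steinberg module. As a module for the stabilizer of $W$, $\St(\Q^n)$ is the direct sum of the groups $\St(W)\otimes\St(W')$ over the complements $W'$ of $W$; see \cite{Re}. So $\St(\Q^n)\otimes X$ is a sum of modules induced from the stabilizers in $G$ of pairs $(W,W')$. These stabilizers have cohomological dimension at most $\binom j2+\binom{n-j}2=\nu-j(n-j)$. Shapiro's lemma gives the asserted vanishing for $G$.

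Fix one such $G$. The resolution $\Z[(\Gamma/G)^{\bullet+1}]$ of $\Z$ gives a spectral sequence converging to $H^*(\Gamma,X)$. Its term $E_1^{p,q}$ is a product of groups $H^q(G',X)$, with each $G'$ a finite intersection of conjugates of $G$. These vanish for $q<j(n-j)$ by the first paragraph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:order}]
By (\ref{e:bdry}), a suitable sum $\psi=\sum_{j=1}^n\pm\psi_j$ is a cochain of total degree $-1$ with total coboundary $\Theta$. Put $J=\Z[1/\ell]/\Z=\Q/R$. The reduction of $\psi$ defines a class $\bar\psi$ in the upper left corner of
\[ \begin{CD}
H^{-1}(\Gamma,\cM_\bullet\otimes J)@>>>H^{n-1}(\Gamma,\cM_n\otimes J)\\
@VVV@VVV\\
H^{-1}(\Gamma,\cC\otimes J)@>>>H^{n-1}(\Gamma,\cC_n\otimes J).
\end{CD} \]
Its image in the upper right corner has order $\ell^{\delta_\ell(n)}$.

The transition maps between the complexes $(C_\bullet)_L$ are surjective, and are quasi-isomorphisms modulo $\ell$. As the index set is countable and the terms are torsion-free, $\cM_\bullet/\ell\to\cC/\ell$ is a quasi-isomorphism. So the left arrow is an isomorphism. Grouping polytopes by the direction of their affine span shows that Lemma~\ref{l:induced} applies to $\cC_j\otimes J$ for $0<j<n$. Hence $H^{j-1}(\Gamma,\cC_j\otimes J)=0$ for these $j$, and the bottom arrow is injective. It follows that the image of $\bar\psi$ in the lower left corner has order $\ell^{\delta_\ell(n)}$.

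The connecting map $H^{-1}(\Gamma,\cC\otimes J)\to H^0(\Gamma,\cC)$ sends this image to $\Theta$. The scalar matrices show that $H^*(\Gamma,\ext^j\Q^n)=0$ for $j\ge1$. Therefore $H^{-1}(\Gamma,\cC\otimes\Q)=0$, and the connecting map is injective.
\end{proof}

\section{Upper bounds}\label{s:upper}

Write $\det=\ext^n\Lambda$. Cap product with the top homology of $\Lambda$ is an equivariant quasi-isomorphism $C^\bullet(\Lambda,\det)[n]\simeq\cC$. It gives
\[ H:=H^0(\Gamma,\cC)\cong H^n(\Lambda\rtimes\Gamma,\det). \]
For $j\in\Z$, the endomorphism $(x,\gamma)\mapsto(jx,\gamma)$ of $\Lambda\rtimes\Gamma$ induces an operator $[j]^*$ on $H$. When $\ell\nmid j$, the endomorphism is conjugation by the scalar matrix $j$. Hence
\begin{equation}\label{e:homog}
[j]^*=j^n\qquad(\ell\nmid j).
\end{equation}
In this section $\ell$ is odd, and $a>1$ is a primitive root modulo $\ell^2$.

\begin{lemma}\label{l:poly}
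If $\xi\in H$ is torsion, then the $n$th finite difference of the function $j\mapsto[j]^*\xi$ is zero.
\end{lemma}

\begin{proof}
Consider the group $\Lambda^{\oplus n}\rtimes\Gamma$. Let $\pi_i$ be the endomorphism that kills the $i$th copy of $\Lambda$, and let $s$ be the sum map to $\Lambda\rtimes\Gamma$. By the K\"unneth formula, the idempotent $\prod_i(1-\pi_i^*)$ kills $H^q(\Lambda^{\oplus n},\det)$ for $q<n$. By the Hochschild--Serre spectral sequence, its image on $H^n(\Lambda^{\oplus n}\rtimes\Gamma,\det)$ injects into the torsion-free group $H^n(\Lambda^{\oplus n},\det)$. So $\prod_i(1-\pi_i^*)s^*\xi=0$. Pulling back along $x\mapsto(x,\dots,x,jx)$ shows that the $(n-1)$st difference of our function takes the same value at $j$ as at $0$.
\end{proof}

\begin{proposition}\label{p:fact}
If $n<\ell(\ell-1)$ and $\ell\nmid n+1$, then $n!$ annihilates the torsion subgroup of $H$.
\end{proposition}

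\begin{proof}
Let $\xi$ be torsion, and put $r(j)=[j]^*\xi-j^n\xi$ for $j\ge0$. We claim that $\ell r(j)=0$.

Let $U$ be the cokernel of the operator $g(t)\mapsto g(t^a)-a^ng(t)$ on $R[t]/(t-1)^{n+1}$, and let $U'=U/R(t-1)^n$. By Lemma~\ref{l:poly} and (\ref{e:homog}), the rule $t^j\mapsto[j]^*\xi$ defines a map $U'\to H$. The rule $t^j\mapsto j^n$ defines a surjection $\rho\colon U\to R$ with $\rho((t-1)^n)=n!$. Thus there is an exact sequence
\[ 0\lra\ker\rho\lra U'\lra R/n!R\lra0. \]
In the basis $(t-1)^i$, our operator is triangular with diagonal entries $a^i-a^n$. Since $n<\ell(\ell-1)$, the length of $U'$ is
\[ \sum_{h=1}^n\ord_\ell(a^h-1)=\lfloor n/(\ell-1)\rfloor. \]
So $\ker\rho$ has length $\lfloor n/(\ell-1)\rfloor-\lfloor n/\ell\rfloor\le1$. It contains $t^j-j^nt$, and the claim follows.

Lemma~\ref{l:poly} now gives
\[ 0=\sum_{i=0}^n(-1)^{n-i}\binom ni[i+1]^*\xi=n!\,\xi+\sum_{i=0}^n(-1)^{n-i}\binom nir(i+1). \]
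If $\ell\nmid i+1$, then $r(i+1)=0$ by (\ref{e:homog}). If $\ell\mid i+1$, then the last digit of $i$ in base $\ell$ exceeds that of $n$, so $\ell\mid\binom ni$. Hence $n!\,\xi=0$.
\end{proof}

\begin{proposition}\label{p:save}
If $n=e(\ell-1)$ with $e\ge2$, then $\ell^{e-1}\Theta=0$ in $H$.
\end{proposition}

\begin{proof}
Let $\tau_{\le n-1}\cC$ be the quotient complex $[\cC_{n-1}/\partial\cC_n\to\dots\to\cC_0]$. Its terms are torsion-free, since $H_{n-1}(\cC)$ is. By (\ref{e:psiden}), $\ell^{e-1}\psi_j$ is integral for $j<n$. So $\ell^{e-1}\Theta$ vanishes in $H^0(\Gamma,\tau_{\le n-1}\cC)$, and is therefore inflated from $H^n(\Gamma,\det)$. This gives $\ell^{e-1}\Theta=\ell^{e-1}[0]^*\Theta$. Since $[0]^*[a]^*=[0]^*$, equation (\ref{e:homog}) shows that $a^n-1$ kills $[0]^*\Theta$. Finally $\ord_\ell(a^n-1)=1+\ord_\ell(e)\le e-1$.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{Restriction to coordinate subtori}

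The lower bounds depend on the following theorem, whose proof we postpone to Section~\ref{s:vanish}.

\begin{theorem}\label{t:vanish}
Let $M$ be a free $R$-module of rank $m$, and let $d,t\ge1$. Then $H^i(\GL(M),\ext^d(M^{\oplus t}))=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\ell$ is odd and $i<m+1-d/(\ell-1)$;
\item[(b)] $\ell=2$ and $2i\le m-d$;
\item[(c)] $\ell$ is odd, $t=1$, $d=e(\ell-1)$ with $e<\ell$, $m\le e\ell-2$, and $i=m+1-e$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{p:lower}
Let $e\ge1$. The order of $\Theta$ in $H^0(\Gamma,\cC)$ is at least $\ell^e$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\ell$ is odd and $e\ell\le n$;
\item[(b)] $\ell=2$ and $3e\le n+1$;
\item[(c)] $\ell$ is odd, $e<\ell$, and $e\ell=n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat case (c) with $e=1$. Identify $\Z^n\subset\frac1\ell\Z\oplus\Z^{n-1}$ with $\Z[\zeta_\ell]\subset(1-\zeta_\ell)^{-1}\Z[\zeta_\ell]$. Then $\mu_\ell\subset\Gamma$, and its fixed set on $\R^n/\Z^n$ is $D$. Tate cohomology is unchanged on passing to the fixed set \cite[VII.10]{Br}, so $\widehat H^0(\mu_\ell,\cC)=\F_\ell[D]$. The image of $\Theta$ in this group is nonzero, as required.

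In all other cases put $k=e(\ell-1)$, and note that $k+1\le n$. Choose a basis $u_1,\dots,u_n$ of $\frac1\ell\Z\oplus\Z^{n-1}$ with all $\chi(u_i)=1$. The element $y=[u_i]-1\in R[D]$ does not depend on $i$. For $S\subset\{1,\dots,k+1\}$, let
\[ K^S=\bigotimes_{i\in S}\bigl[R[D]\xrightarrow{\ y\ }R[D]\bigr] \]
be the Koszul complex over $R[D]$. Let $G_S\subset\Gamma$ be the subgroup fixing $u_i$ for all $i\in S$, and put $\Lambda_S=\Lambda\cap\sum_{i\in S}\Q u_i$.

Suppose that $S\ne\emptyset$. Then $K^S$ is the cellular chain complex of the subtorus spanned by the $u_i$ with $i\in S$, the cells being the translates by $D$ of the coordinate cubes. This gives a map $K^S\to\cC^{G_S}$, natural in $S$. The induced map $H_j(K^S)\to H_j(\cC)$ is the inclusion $\ext^j\Lambda_S\subset\ext^j\Lambda$.

For a diagram of complexes $X^S$ indexed by the nonempty sets $S$, write
\[ \check C(X^S)=\mathrm{Tot}\Bigl(\bigoplus_{|S|=1}X^S\to\bigoplus_{|S|=2}X^S\to\cdots\Bigr), \]
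with the first sum in degree $0$. Let $\tau=\tau_{\le k}$ be the truncation that discards homology above degree $k$. We have maps
\begin{equation}\label{e:maps}
\begin{split}
\check C(\tau K^S)\xrightarrow{\ \iota\ }\check C\bigl(C^\bullet(G_S,\tau K^S)\bigr)&\xrightarrow{\ \phi\ }\check C\bigl(C^\bullet(G_S,\tau\cC)\bigr),\\
C^\bullet(\Gamma,\cC)&\xrightarrow{\mathrm{res}}\check C\bigl(C^\bullet(G_S,\tau\cC)\bigr).
\end{split}
\end{equation}
The element $\Theta\in K^\emptyset$ defines a $0$-cocycle in $\check C(\tau K^S)$, and $\phi\iota(\Theta)=\mathrm{res}(\Theta)$. It suffices to show that $\Theta$ has order $\ell^e$ in $H^0\check C(\tau K^S)$, and that $\iota$ and $\phi$ are injective on $H^0$.

\medskip
\emph{The order on the subtori.} The fiber of $K^\emptyset\to\check C(K^S)$ is the tensor product over $R[D]$ of the fibers of the $k+1$ maps $K^\emptyset\to K^{\{i\}}$. Each of these fibers is quasi-isomorphic to $R[D]$, mapping to $K^\emptyset$ by $y$. Hence
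\[ H^0\check C(K^S)=R[D]/(y^{k+1}). \]
Truncation removes only the group $H_{k+1}(K^S)$ with $|S|=k+1$. That group sits in total degree $-1$, so $H^0$ is unchanged. The map $R[D]\to R[\zeta_\ell]$ is injective on the augmentation ideal, and sends $y$ to $\zeta_\ell-1$ and $\Theta$ to $-\ell$. Thus $\ell^j\Theta\in(y^{k+1})$ if and only if $(j+1)(\ell-1)\ge k+1$, that is, $j\ge e$.

\medskip
\emph{Injectivity.} Since $G_S$ acts trivially on $K^S$, restriction to the trivial subgroup is a left inverse of $\iota$.

For $\phi$, we show that its cone has no cohomology in degree $-1$. The contributions to that degree are subquotients of the groups
\[ H^{j-s}\bigl(G_S,\ext^j\Lambda/\ext^j\Lambda_S\bigr),\qquad s=|S|\ge1,\quad1\le j\le k. \]
Let $M=\Lambda/\Lambda_S$, which is free of rank $m=n-s$. An automorphism of $\Lambda$ fixing $\Lambda_S$ pointwise preserves $\Lambda'=\Lambda+Ru_i$, where $i\in S$. Therefore
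\[ G_S\cong\Hom(M,\Lambda_S)\rtimes\GL(M). \]
The module $\ext^j\Lambda/\ext^j\Lambda_S$ has a filtration with quotients $\ext^{j-c}\Lambda_S\otimes\ext^cM$ for $1\le c\le j$. Also $H^b(\Hom(M,\Lambda_S),R)\cong\ext^b(M^{\oplus s})$. By Hochschild--Serre, it is enough to prove
\begin{equation}\label{e:need}
H^{j-s-b}\bigl(\GL(M),\ext^b(M^{\oplus s})\otimes\ext^cM\bigr)=0\qquad(b\ge0,\ 1\le c\le j\le k).
\end{equation}
The coefficient module is a direct summand of $\ext^{b+c}(M^{\oplus(s+1)})$.

If $\ell=2$, then Theorem~\ref{t:vanish}(b) applies when $2j+c\le n+s+b$. This holds because $3k\le n+1$. If $\ell$ is odd, then Theorem~\ref{t:vanish}(a) applies when
\[ j-b+\frac{b+c}{\ell-1}<n+1. \]
The left side is at most $e\ell$, with equality only for $b=0$ and $c=j=k$. This proves (\ref{e:need}) in case (a). In case (c), only $H^{k-s}(\GL(M),\ext^kM)$ remains. Here $k-s=m+1-e$ and $m\le e\ell-2$, so Theorem~\ref{t:vanish}(c) applies.
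\end{proof}

\subsection{Proofs of Theorems~\ref{t:exact} and~\ref{t:growth}}

By Proposition~\ref{p:order}, both theorems are statements about the order of $\Theta$.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Since $2\le n<\ell(\ell-1)$, the prime $\ell$ is odd and $e=\lfloor(n+1)/\ell\rfloor$ is less than $\ell$. Parts (a) and (c) of Proposition~\ref{p:lower} give $\delta_\ell(n)\ge e$. If $\ell\nmid n+1$, then $e=\ord_\ell(n!)$, and Proposition~\ref{p:fact} gives the reverse inequality. If $n+1=e\ell$, then $\lfloor n/(\ell-1)\rfloor=e$, and (\ref{e:trivial}) gives it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
The lower bounds are parts (a) and (b) of Proposition~\ref{p:lower}. The upper bounds follow from (\ref{e:trivial}), except when $\ell$ is odd and $\ell-1$ divides $n$. That case is Proposition~\ref{p:save}.
\end{proof}

\section{Cohomology of $\GL_m(\Z_{(\ell)})$}\label{s:vanish}

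It remains to prove Theorem~\ref{t:vanish}. Put $\kappa=1$ if $\ell$ is odd and $\kappa=2$ if $\ell=2$. We use three known results about $R=\Z_{(\ell)}$.

\begin{enumerate}
\item[(C)] The poset of decompositions $R^m=M'\oplus M''$ into nonzero summands, ordered by inclusion on $M'$ and reverse inclusion on $M''$, has reduced homology only in degree $m-2$. This is due to Charney \cite[Theorem 1.1]{Ch}.
\item[(S)] $H_a(\GL_m(R),\GL_{m-1}(R);\F_\ell)=0$ for $\kappa a<m$. For odd $\ell$ this is due to Bernard, Miller and Sroka \cite[Theorem 1.3]{BMS}. For $\ell=2$ it is classical stability \cite{vdK}; see also \cite[\S18]{GKRW}.
\item[(B)] If $T$ is a polynomial functor from finitely generated free $R$-modules to abelian groups, with $T(0)=0$, then $\varinjlim_mH_*(\GL_m(R),T(R^m))=0$. This is due to Betley \cite{Be}.
\end{enumerate}

\subsection{An $E_\infty$-algebra}

We work in the derived $\infty$-category of $\F_\ell$-vector spaces with two extra gradings, the \emph{rank} $m\ge0$ and the \emph{weight} $d\ge0$. All tensor products are derived, and the symmetry includes the Koszul sign for the weight. A homology class of rank $m$ and degree $a$ has \emph{excess} $m-a$. An object has \emph{excess $\le c$} if all of its nonzero homogeneous classes do. This condition is preserved by colimits and extensions, and the bounds add under tensor products.

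Fix $t$, and let $F(M)=\ext^\bullet\Hom(M,\F_\ell^t)$, with $\ext^d$ in weight $d$. Since $F(M\oplus M')=F(M)\otimes F(M')$, direct sum makes
\[ B=\bigoplus_{m\ge0}C_\bullet\bigl(\GL_m(R),F(R^m)\bigr) \]
an $E_\infty$-algebra, augmented by projection to rank $0$. The scalar matrices show that $B$ vanishes in weights not divisible by $\ell-1$. In particular the Koszul sign for the weight plays no role. Write $B_e$ for the part of weight $e(\ell-1)$. For a $B_0$-module $X$, put $\overline X=X\otimes_{B_0}\F_\ell$. Then $\overline B$ is an $E_\infty$-algebra with $\overline B_0=\F_\ell$.

\begin{lemma}\label{l:bar}
For $e\ge1$, the object $\overline B_e$ has excess $\le e$, and the product $\overline B_1^{\otimes e}\to\overline B_e$ is surjective on homology of excess $e$.
\end{lemma}

\begin{proof}
Write $\BAR(A)=\F_\ell\otimes_A\F_\ell$. In rank $m$, the $p$th term of the normalized bar construction of $B$ is the chain complex of $\GL_m(R)$ with coefficients in $F(R^m)\otimes\Z[\Sigma_p]$, where $\Sigma_p$ is the set of ordered decompositions of $R^m$ into $p$ nonzero summands. For $m\geq 1$, the complex $\Z[\Sigma_\bullet]$ is the reduced chain complex of the poset in (C), shifted by $2$. Its homology is therefore in degree $m$. So $\BAR(B)$ has excess $\le0$, as does its weight zero part $\BAR(B_0)$.

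Relative tensor products of $E_\infty$-algebras are pushouts, and pushouts commute with one another. Hence
\[ \BAR(\overline B)\simeq\BAR(B)\otimes_{\BAR(B_0)}\F_\ell \]
also has excess $\le0$.

The part of $\BAR(\overline B)$ of weight $e(\ell-1)$ has a finite increasing filtration whose $p$th quotient is
\[ \bigoplus_{e_1+\dots+e_p=e,\ e_i\ge1}\overline B_{e_1}\otimes\dots\otimes\overline B_{e_p}[p]. \]
The first step is $\overline B_e[1]$. By induction on $e$, the $p$th quotient has excess $\le e-p$ for $p\ge2$. The long exact sequence shows that $\overline B_e$ has excess $\le e$. If $e\ge2$, a class of excess $e$ in $\overline B_e$ dies in $\BAR(\overline B)$. It is then the boundary of a class of excess $e-2$, which must come from the quotient with $p=2$. So it is a sum of products of classes of excess $e_i$ in $\overline B_{e_i}$, for $i=1,2$. The second assertion follows by induction.
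\end{proof}

Let $\sigma$ be the canonical class of $B_0$ in rank $1$ and degree $0$. Multiplication by $\sigma$ is the stabilization map. Write $X/\sigma$ for its cone on a $B_0$-module $X$, and call $X$ \emph{torsion} if $X[\sigma^{-1}]=0$. Applying (B) after the inverse transpose automorphism, we see that $B_e$ is torsion for $e\ge1$.

\begin{lemma}\label{l:nak}
Let $X$ be a torsion $B_0$-module. If $m-\kappa a\le c$ for all nonzero classes of $\overline X$, then $m-\kappa a\le c+\kappa-1$ for all nonzero classes of $X$. For odd $\ell$, the module $X$ has excess $\le c$ if and only if $\overline X$ does.
\end{lemma}

\begin{proof}
Filter $B_0/\sigma$ by rank. This filters $X/\sigma=X\otimes_{B_0}(B_0/\sigma)$, finitely in each rank, with associated graded object $\overline X\otimes(B_0/\sigma)$. By (S), the nonzero classes of $X/\sigma$ satisfy $m-\kappa a\le c$.

Take a nonzero class of $X$ of rank $m$ and degree $a$. Its last nonzero multiple by a power of $\sigma$ has some rank $m'\ge m$, and is the boundary of a class of $X/\sigma$ of rank $m'+1$ and degree $a+1$. Thus $m+1-\kappa(a+1)\le c$, which is the first assertion.

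For the converse, let $\ell$ be odd and let $X$ have excess $\le c$. Then so does $X/\sigma$. In a given rank, the fiber of $X/\sigma\to\overline X$ is built from $B_0/\sigma$ and the parts of $\overline X$ of smaller rank. Induction on the rank shows that $\overline X$ has excess $\le c$.
\end{proof}

For part (c) of the theorem we need one computation.

\begin{lemma}\label{l:one}
Let $\ell$ be odd and $m=\ell-1$. Then $H_{m-1}(\GL_m(R),\F_\ell(\det^{-1}))$ has dimension at most $1$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the simplicial complex whose vertices are the rank one summands of the dual of $R^m$, and whose simplices are the sets of vertices that are independent modulo $\ell$. It is the independence complex of a matroid of rank $m$, so it is $(m-2)$-connected. The group in question is therefore a quotient of the equivariant homology of $\Omega$ in degree $m-1$.

The group $\GL_m(R)$ is transitive on the simplices with $p$ vertices. Let $K\cong R^{m-p}$ be the common kernel of the vertices of one of them. Its stabilizer has a normal subgroup $(K\rtimes R^\times)^p$, consisting of the elements that preserve each vertex and fix $K$ pointwise. An element $\lambda\in R^\times$ acts on $H_b(K,\F_\ell(\det^{-1}))\cong\ext^b(K/\ell K)$ by $\lambda^{-b-1}$. Among the values $0\le b\le m-p$, this character is trivial only for $p=1$ and $b=m-1$.

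So the simplices with $p\ge2$ contribute nothing to the equivariant homology. For $p=1$, the homology of $K\rtimes R^\times$ vanishes below degree $m-1$, and has dimension $1$ in that degree. The vertex stabilizer thus contributes at most one dimension.
\end{proof}

\subsection{Proof of Theorem~\ref{t:vanish}}

Put $E=\ext^d(M^{\oplus t})$. The group $H^i(\GL(M),E)$ is killed by $\lambda^d-1$ for all $\lambda\in R^\times$. It is therefore killed by a power of $\ell$, and is zero unless $d=e(\ell-1)$ for some $e\geq1$. Its $\ell$-torsion is a quotient of $H^{i-1}(\GL(M),E/\ell E)$, which is dual to the homology of $B_e$ in rank $m$ and degree $a=i-1$. We show that this homology vanishes.

The object $\overline B_e$ lies in nonnegative degrees. By Lemma~\ref{l:bar}, its nonzero classes satisfy $m-\kappa a\le e$. By Lemma~\ref{l:nak}, those of $B_e$ satisfy $m-\kappa a\le e+\kappa-1$. In case (a) we have $m-a>e$, and in case (b) we have $m-2a\ge e+2$. This proves both cases.

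In case (c), $\ell$ is odd, $t=1$ and $e<\ell$. We must show that $B_e$ has no homology of excess $e$ in ranks $m\le e\ell-2$.

Choose a homogeneous basis $\{x\}$ of the homology of $B_1$ of excess $1$. Each $\sigma x$ has excess $2$, and so is zero. Hence $x$ extends to a map of $B_0$-modules $(B_0/\sigma)\,x\to B_1$. Let $Y\to B_1$ be the sum of these maps. The module $Y$ is torsion, and has excess $\le1$ by (S). The cone of $Y\to B_1$ is therefore torsion of excess $\le0$. By Lemma~\ref{l:nak}, $\overline Y\to\overline B_1$ is surjective in excess $1$.

Let $Z=\Sym^e_{B_0}Y$ be the homotopy coinvariants of the symmetric group on the $e$th tensor power of $Y$ over $B_0$. This module is torsion, and $\overline Z=\Sym^e\overline Y$ has excess $\le e$. The $E_\infty$-structure gives a map $Z\to B_e$. By Lemma~\ref{l:bar}, $\overline Z\to\overline B_e$ is surjective in excess $e$, so its cone has excess $\le e-1$. Lemma~\ref{l:nak}, applied to the cone of $Z\to B_e$, shows that $Z\to B_e$ is surjective in excess $e$.

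It now suffices to show that $Z$ vanishes in ranks $\le e\ell-2$. We may check this on $\overline Z$, since $Z$ and $\overline Z$ agree in the lowest rank in which $Z$ is nonzero. The homology of $\overline Y$ has a basis consisting of the classes $x$ and, for each $x$, one class of rank and degree greater by $1$. As $e<\ell$, the homology of $\overline Z$ is the $e$th graded symmetric power of this space.

Because $t=1$, the object $B_1$ vanishes in ranks below $\ell-1$. In rank $\ell-1$, Lemma~\ref{l:one} allows at most one class $x$. That class has odd degree $\ell-2$, so its square is zero. Every other basis element has rank at least $\ell$. Hence each nonzero monomial of length $e$ has rank at least $e\ell-1$, as required. \qed

\end{document}
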